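\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
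\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Question}{Question}
\numberwithin{equation}{theorem}

\begin{document}

\title{Square presentations and canonical modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jorgensen and Leuschke asked whether the canonical module of a
non-Gorenstein Cohen-Macaulay local ring $R$ always has more relations than
generators. This is proved when the relations are counted over any
Gorenstein, or any reduced, local ring that maps onto $R$. In particular,
every non-principal ideal of an artinian Gorenstein local ring has more
relations than generators. The original question, where relations are counted
over $R$, is answered under a condition on products in Koszul homology. It is
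not settled in general.
\end{abstract}

\maketitle

\section*{Introduction}

A Cohen-Macaulay local ring is Gorenstein precisely when its canonical module
has no relations. One expects a gap: once there is a single relation, there
should be \emph{many}. Asymptotically this is now known, as Lyle \cite{Ly}
has proved that the Betti numbers of a non-free canonical module grow
exponentially. The first step of the resolution is less well understood.

To be precise, let $R$ be a Cohen-Macaulay local ring with canonical module
$\omega$, and write $\beta_0^R(\omega)$ and $\beta_1^R(\omega)$ for its minimal
numbers of generators and relations. Jorgensen and Leuschke \cite{JL} raised
the following problem; see also \cite[Question~1.2]{Ki}.

\begin{Question}
Does $\beta_1^R(\omega)\le\beta_0^R(\omega)$ imply that $R$ is Gorenstein?
\end{Question}

The answer is positive in codimension at most $3$, by Avramov \cite{Av}, and
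for Golod rings, Teter rings and rings with radical cube zero, by Christensen,
Striuli and Veliche \cite{CSV}. The work closest to ours is that of Kimura
\cite{Ki}, who treats generically Gorenstein rings and rings defined by
monomials. His hypothesis on generic points leaves aside artinian rings, to
which the general problem reduces.

We move that hypothesis from $R$ to a ring over which $R$ is presented. The
next result is proved as Theorem~\ref{relative}.

\begin{itheorem}\label{i:relative}
Let $Q\to R$ be a surjective homomorphism of local rings, such that $Q_\fp$ is
Gorenstein for each $\fp\in\Ass Q$; for instance, $Q$ is Gorenstein or reduced.

If $\beta_1^Q(\omega)\le\beta_0^Q(\omega)$ holds, then $R$ is Gorenstein.
\end{itheorem}

Kimura's theorem is the case $Q=R$, and it is used in the proof. On the other
hand, Theorem~\ref{i:relative} places no restriction on $R$: every ring with a
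canonical module is a quotient of a Gorenstein ring. The essential new case is
that of an artinian ring $Q$. It is deduced from a statement about arbitrary
modules, abstracted from Theorem~\ref{square} and its corollaries. Here
$\ell$ denotes length, and $\tr M$ is the \emph{trace ideal}, the sum of the
images of the homomorphisms $M\to Q$.

\begin{itheorem}\label{i:square}
Let $Q$ be an artinian local ring and $M$ a finite, non-cyclic $Q$-module.
If $\beta_1^Q(M)\le\beta_0^Q(M)$ holds, then one has
\[
\ell(\End_QM)>\ell(\tr M)\,.
\]

In particular, when $Q$ is Gorenstein every non-principal ideal of $Q$ has
more relations than generators.
\end{itheorem}

Over an artinian ring the adjugate of a presentation matrix may be zero, and
then it carries no information. We work instead with \emph{all} the solutions
of the linear equations that the adjugate satisfies. Deforming the matrix in
two parameters shows that there are more solutions than ring elements.

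Theorem~\ref{i:relative} falls short of a complete answer to the Question,
because $\beta_1^R(\omega)$ can be smaller than $\beta_1^Q(\omega)$. The
difference is controlled by the homology algebra $H$ of the Koszul complex on
a minimal generating set of the maximal ideal of $R$. This leads to the
following result, contained in Theorem~\ref{absolute}.

\begin{itheorem}\label{i:absolute}
Set $c=\edim R-\dim R$. The Question has a positive answer if there exist $c$
elements of $H_1$ whose common annihilator in $H_{c-1}$ is annihilated by all
of $H_1$. Such elements exist whenever the multiplication map
$H_{c-1}\to\Hom(H_1,H_c)$ has rank at most $c$.
\end{itheorem}

\section{Square matrices}
\label{Square matrices}

Rings are commutative and noetherian, and a \emph{finite} module is a finitely
generated one. Throughout this section $(Q,\fn,k)$ is a local ring.

\begin{chunk}\label{presentations}
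A finite $Q$-module $M$ has a \emph{square presentation} if it is the cokernel
of a map $Q^n\to Q^n$. The kernel of $Q^n\to M$ then needs
$\beta_1^Q(M)+n-\beta_0^Q(M)$ generators, so one has
$\beta_1^Q(M)\le\beta_0^Q(M)$. Conversely, when this inequality holds, adding
zero columns to a minimal presentation gives $M\cong\coker A$ for some
$r\times r$ matrix $A$ with entries in $\fn$ and $r=\beta_0^Q(M)$. Square
presentations are evidently preserved by base change.

Let $\ft(A)$ denote the ideal generated by the entries of all row vectors $y$
with $yA=0$ and all column vectors $z$ with $Az=0$. The rows $y$ are the
homomorphisms $M\to Q$, so one has $\tr M\subseteq\ft(A)$.
\end{chunk}

\begin{theorem}\label{square}
Let $Q$ be artinian, let $A$ be an $r\times r$ matrix with entries in $\fn$,
and set $M=\coker A$. If $r\ge2$, then one has
\[
\ell(\End_QM)>\ell(\ft(A))\ge\ell(\tr M)\,.
\]
\end{theorem}

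The proof is given after Proposition~\ref{adjugates}. First we draw some
consequences.

\begin{corollary}\label{homothety}
Let $Q$ be artinian and let $M$ be a finite, non-cyclic $Q$-module with a
square presentation.
\begin{enumerate}[\rm(1)]
\item If $Q$ is Gorenstein, then the homothety map $Q\to\End_QM$ is not
surjective.
\item If $M$ has simple socle, then it is not isomorphic to an ideal of $Q$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The module $M$ embeds into a free module, so $\ann(\tr M)=\ann M$. Duality
over $Q$ now gives $\ell(\tr M)=\ell(Q/\ann M)$, and this number is smaller
than $\ell(\End_QM)$ by the theorem.

(2) The Matlis dual of $M$ is cyclic, which yields $\ell(\End_QM)=\ell(M)$. An
ideal isomorphic to $M$ would lie in $\tr M$, contradicting the theorem.
\end{proof}

\begin{corollary}\label{ideals}
When $Q$ is artinian and Gorenstein the following hold.
\begin{enumerate}[\rm(1)]
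\item Every non-principal ideal $\fa$ satisfies
$\beta_1^Q(\fa)>\beta_0^Q(\fa)$.
\item No $r\times r$ matrix with entries in $\fn$ and $r\ge2$ has a cyclic
kernel.
\end{enumerate}
\end{corollary}

\begin{proof}
The non-zero ideals of $Q$ are, up to isomorphism, the finite modules with
simple socle, so (1) follows from Corollary~\ref{homothety}(2). The kernel of
a matrix $A$ is dual to the cokernel of its transpose. If $\Ker A$ were
cyclic, that cokernel would be an ideal with $r$ generators and at most $r$
relations, contradicting~(1).
\end{proof}

We need a classical property of Koszul homology, due to Serre.

\begin{chunk}\label{serre}
Let $D$ be a finite module over a local ring, and let $\boldsymbol x$ be a
sequence in the maximal ideal with $\ell(D/\boldsymbol xD)$ finite. Set
$\chi=\sum_i(-1)^i\ell(\HH_i(\boldsymbol x;D))$.

If $\chi>0$, then $\boldsymbol x$ is a system of parameters of $D$. In that
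case one has $\ell(D/\boldsymbol xD)\ge\chi$, and equality holds only if
$\HH_i(\boldsymbol x;D)=0$ for all $i\ge1$; see \cite[(4.7.6), (4.7.10)]{BH}.
\end{chunk}

For a $Q$-module $W$, let $\Mat(W)$ denote the module of $r\times r$ matrices
with entries in $W$, and let $I$ be the identity matrix. Set
\[
Z_A(W)=\{(V,w)\in\Mat(W)\oplus W\mid AV=wI=VA\}\,.
\]
This module contains $(u\adj A,\,u\det A)$ for each $u\in W$, but all these
elements may be zero. The next result shows that $Z_A(W)$ is large
nonetheless.

The complex in its proof is a variant of the last three terms of the complex
of Gulliksen and Neg\aa rd \cite{GN}. Computing its homology as Koszul homology
of a deformation follows the pattern of Serre's reduction to the diagonal
\cite{Se}. Adjugate matrices also drive Kimura's argument in dimension one
\cite[\S7]{Ki}.

\begin{proposition}\label{adjugates}
Let $Q$ and $A$ be as in Theorem~\emph{\ref{square}}, with $r\ge2$. For every
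non-zero finite $Q$-module $W$ one has $\ell(Z_A(W))>\ell(W)$.
\end{proposition}

\begin{proof}
Let $S$ be the localization of the polynomial ring $Q[s,t]$ at $(\fn,s,t)$.
The $S$-module $W'=W\otimes_QS$ is Cohen-Macaulay of dimension $2$, the
sequence $s,t$ is regular on it, and $W'/(s,t)W'=W$. Let $N$ be the
$r\times r$ matrix with $1$ on the superdiagonal and $0$ elsewhere, and set
\[
B=A+sI+tN\quad\text{and}\quad\delta=\det B\,.
\]

Modulo the nilpotent ideal $\fn S$ one has $\delta\equiv s^r$. Thus $\delta$
is regular on $W'$, and $W'/\delta W'$ has depth $1$. Among the minors of size
$r-1$ of $sI+tN$ are $s^{r-1}$ and $t^{r-1}$. Therefore the ideal
$\mathfrak b$ generated by the entries of $\adj B$ contains a power of the
maximal ideal of $S$.

Consider the complex of $S$-modules, placed in degrees $2$, $1$ and $0$,
\begin{gather*}
L=\quad0\longrightarrow W'\xrightarrow{\ \partial_2\ }\Mat(W')\oplus W'
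\xrightarrow{\ \partial_1\ }\Mat(W')^{2}\longrightarrow0\,,\\
\partial_2(u)=(u\adj B,\,\delta u)\,,\qquad
\partial_1(V,w)=(BV-wI,\,VB-wI)\,.
\end{gather*}
We claim that $\HH_i(L)=0$ for $i\ge1$. The map $\partial_2$ is injective
because $\delta$ is regular on $W'$. If $\partial_1(V,w)=0$, then multiplying
$BV=wI$ by $\adj B$ gives $\delta V=w\adj B$. Thus $\mathfrak b$ annihilates
the class of $w$ in $W'/\delta W'$. That module has positive depth, so
$w=\delta u$ for some $u\in W'$. Cancelling $\delta$ yields $V=u\adj B$, and
the claim follows.

Set $D=\HH_0(L)$ and $\overline L=L/(s,t)L$. As $s,t$ is regular on each
$L_i$, the claim gives
\[
\HH_i(s,t;D)\cong\HH_i(\overline L)\quad\text{for all }i\,.
\]
These modules have finite length, and their Euler characteristic is
\[
\chi=\big(2r^2-(r^2+1)+1\big)\ell(W)=r^2\ell(W)>0\,.
\]
Since $r\ge2$, both $\det A$ and the entries of $\adj A$ lie in $\fn$. Hence
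$\HH_2(\overline L)$ contains the socle of $W$, and so is not zero. From
\ref{serre} we now obtain
\[
\ell(\HH_0(\overline L))>r^2\ell(W)\,.
\]
It follows that the image of $\overline L_1\to\overline L_0$ has length less
than $r^2\ell(W)$. The kernel of this map is $Z_A(W)$, and its source has
length $(r^2+1)\ell(W)$, whence the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{square}}]
Let $E$ be the injective hull of $k$. Projection onto the second component
yields an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow Z_0\longrightarrow Z_A(E)\xrightarrow{\ \pi\ }E
\quad\text{with}\quad Z_0=\{V\in\Mat(E)\mid AV=0=VA\}\,.
\end{equation}

Sending a pair $(V,Y)$ to the trace of the matrix $VY$ identifies $\Mat(E)$
with the Matlis dual of $\Mat(Q)$. Under this identification $Z_0$ is the dual
of
\[
X=\Mat(Q)\big/\big(A\Mat(Q)+\Mat(Q)A\big)\,.
\]
One has $\Mat(Q)/A\Mat(Q)\cong\Hom_Q(Q^r,M)$, and on this module right
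multiplication by $A$ induces $\Hom_Q(A,M)$. This is an endomorphism of a
module of finite length, with kernel $\End_QM$ and cokernel $X$. We conclude
that
\[
\ell(Z_0)=\ell(X)=\ell(\End_QM)\,.
\]

Let $(V,w)$ be in $Z_A(E)$. If $yA=0$, then $yw=yAV=0$; if $Az=0$, then
$wz=VAz=0$. Thus the image of $\pi$ lies in $(0:_E\ft(A))$, which has length
$\ell(Q)-\ell(\ft(A))$. Proposition~\ref{adjugates} and \eqref{eq:sequence}
now give
\[
\ell(Q)=\ell(E)<\ell(Z_A(E))\le\ell(\End_QM)+\ell(Q)-\ell(\ft(A))\,.
\]
This is the first inequality. The second one was noted in \ref{presentations}.
\end{proof}

The hypothesis on dimension cannot be dropped from the corollaries.

\begin{example}
Over the Gorenstein domain $Q=k[\![a,b,c,d]\!]/(ad-bc)$ the ideal $(a,b)$ has
two generators and two relations. As $Q$ is normal, all the endomorphisms of
this ideal are homotheties.
\end{example}

\section{Canonical modules}
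\label{Canonical modules}

In this section $R$ is a Cohen-Macaulay local ring and $Q\to R$ is a
surjective homomorphism of local rings, with kernel $J$.

\begin{theorem}\label{relative}
Let $\omega$ be a canonical module of $R$. Assume that $Q_\fp$ is Gorenstein
for every associated prime $\fp$ of $Q$ that is minimal over $J$.

If $\beta_1^Q(\omega)\le\beta_0^Q(\omega)$ holds, then $R$ is Gorenstein.
\end{theorem}

Two ingredients are needed in addition to the results of
Section~\ref{Square matrices}.

\begin{chunk}\label{kimura}
If $R$ has a canonical module $\omega$ with
$\beta_1^R(\omega)\le\beta_0^R(\omega)$, and $R_\fp$ is Gorenstein for each
minimal prime $\fp$ of $R$, then $R$ is Gorenstein. This is Kimura's theorem
\cite[Theorem~1.4]{Ki}.
\end{chunk}

\begin{lemma}\label{depth}
Let $(Q,\fn)$ be a local ring of positive depth. If $M$ is a non-cyclic
$Q$-module of finite length with a square presentation, then
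$\ell(M)>\ell(Q/\ann M)$.
\end{lemma}

\begin{proof}
Write $M=\coker A$ as in \ref{presentations}, and set $\delta=\det A$. The
ideal $(\delta)$ has the same radical as $\ann M$, so it is $\fn$-primary.
Thus $Q$ has dimension $1$ and $\delta$ is a regular element. It follows that
$A$ is injective and that $\ell(M)=\ell(Q/\delta Q)$; see \cite[(A.2.6)]{Fu}.

Choose $a\in(\delta Q:\fn)$ with $a\notin\delta Q$. The entries of $\adj A$
lie in $\fn$, so one has $a\adj A=\delta V$ for some matrix $V$. Multiplying
by $A$ and cancelling $\delta$ gives $AV=aI$, and hence $aM=0$. Thus $\ann M$
strictly contains $\delta Q$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{relative}}]
Let $\fp$ be a prime ideal of $Q$ minimal over $J$. The ring $R_\fp$ is
artinian and $\omega_\fp$ is its canonical module. Thus $\omega_\fp$ is
faithful over $R_\fp$, has simple socle, and has the same length as $R_\fp$.
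By \ref{presentations} it has a square presentation over $Q_\fp$. We show that
it is cyclic.

When $\depth Q_\fp>0$ this follows from Lemma~\ref{depth}. Otherwise $\fp$ is
associated to $Q$, so $Q_\fp$ is artinian and Gorenstein. The module
$\omega_\fp$ is then isomorphic to an ideal of $Q_\fp$, and
Corollary~\ref{ideals}(1) applies.

We have proved that $R$ is Gorenstein at each minimal prime. A square
presentation of $\omega$ over $Q$ induces one over $R$, so \ref{kimura}
finishes the proof.
\end{proof}

When $Q$ is Gorenstein one can avoid \ref{kimura} and treat more modules.
Recall that a finite $R$-module $C$ is \emph{semidualizing} if the homothety
map $R\to\End_RC$ is bijective and $\Ext_R^i(C,C)=0$ for $i\ge1$. Canonical
modules have this property.

\begin{proposition}\label{semidualizing}
If $Q$ is Gorenstein and $C$ is a semidualizing $R$-module that is not
isomorphic to $R$, then one has $\beta_1^Q(C)>\beta_0^Q(C)$.
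\end{proposition}

\begin{proof}
Assume that $C$ has a square presentation over $Q$. If $\dim R>0$, choose a
non-unit $x\in Q$ that is regular on $Q$ and on $R$. It is regular on $C$,
because $\Ass_RC=\Ass_R\End_RC=\Ass R$. The exact sequence
$0\to C\xrightarrow{x}C\to C/xC\to0$ shows that $C/xC$ is semidualizing over
$R/xR$. This module has a square presentation over $Q/xQ$, and as many
generators as $C$. Thus we may assume that $R$ is artinian.

Factoring out a maximal $Q$-regular sequence in $J$, we may assume that $Q$ is
artinian as well. Corollary~\ref{homothety}(1) now shows that $C$ is cyclic.
It is also faithful over $R$, so it is isomorphic to $R$.
\end{proof}

The bound in Theorem~\ref{relative} is attained for every value of
$\beta_0^Q(\omega)\ge2$.

\begin{example}
Set $Q=k[x,y]/(x^{r+1},y^{r+1})$ and $R=Q/(x,y)^r$, with $r\ge2$. By the
Hilbert-Burch theorem $\omega$ has $r$ generators and $r+1$ relations over
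$k[x,y]$. Thus one has $\beta_1^Q(\omega)\le r+1$, and the theorem forces
equality.
\end{example}

\section{Koszul homology}
\label{Koszul homology}

We return to relations over $R$ itself. Let $R$ be a Cohen-Macaulay local ring
with residue field $k$, and set $d=\dim R$ and $c=\edim R-d$. Let $H$ be the
homology algebra of the Koszul complex on a minimal generating set of the
maximal ideal.

The Bass numbers $\mu^i=\rank_k\Ext_R^i(k,R)$ and the algebra $H$ do not change
under completion. When $R$ has a canonical module $\omega$ one has
$\mu^{d+i}=\beta_i^R(\omega)$. For each subspace $U$ of $H_1$ we set
\[
U^\perp=\{w\in H_{c-1}\mid Uw=0\}\,.
\]

\begin{theorem}\label{absolute}
If $R$ is not Gorenstein, then each one of the following conditions implies
$\mu^{d+1}>\mu^d$.
\begin{enumerate}[\quad\rm(a)]
\item There is a subspace $U\subseteq H_1$ with $\rank_kU\le c$ and
$U^\perp=H_1^\perp$.
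\item The multiplication map $H_{c-1}\to\Hom_k(H_1,H_c)$ has rank at most $c$.
\end{enumerate}
\end{theorem}

The proof uses a change of rings formula. Its case $J'=J$ is classical: it
concerns the pairing that appears in the characterization of Gorenstein rings
by Avramov and Golod \cite{AG}.

\begin{lemma}\label{change}
Assume that $R=P/J$, where $(P,\fn,k)$ is a regular local ring and
$0\ne J\subseteq\fn^2$. Let $J'\subseteq J$ be an ideal and let $U$ be its
image in $H_1\cong J/\fn J$. One then has
\[
\beta_1^{P/J'}(\omega)=\rank_kU^\perp\,.
\]
\end{lemma}

\begin{proof}
Let $F$ be a minimal free resolution of $R$ over $P$. It has length $c$, and
one has $H\cong\Tor^P(R,k)=F\otimes_Pk$. Writing $(-)^*$ for $\Hom_P(-,P)$,
we have $\omega=F_c^*/\Omega$, where $\Omega$ is the image of $\partial_c^*$.
Minimality of $F^*$ gives $\Omega/\fn\Omega\cong F_{c-1}^*\otimes_Pk$, and
this vector space is dual to $H_{c-1}$.

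For $f\in J$ choose a homotopy $\sigma_f$ between $f\operatorname{id}^F$ and
$0$. As $\Ext_P^{-1}(R,R)=0$, the map that it induces on $\Tor^P(R,k)$ depends
neither on the homotopy nor on the resolution. On a DG algebra resolution,
multiplication by an element with boundary $f$ is such a homotopy. Thus
$\sigma_f\otimes k$ is multiplication by the class $[f]\in H_1$.

On $F_c$ one has $\sigma_f\partial_c=f$, and hence
$\partial_c^*\sigma_f^*=f$ on $F_c^*$. It follows that the image of $fF_c^*$
in $\Omega/\fn\Omega$ is the image of the transpose of
$[f]\colon H_{c-1}\to H_c$. The first syzygy of $\omega$ over $P/J'$ is
$\Omega/J'F_c^*$, and we have shown that $\Omega/(\fn\Omega+J'F_c^*)$ is dual
to $U^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{absolute}}]
Condition (b) says that $H_1^\perp$ has codimension at most $c$ in $H_{c-1}$.
Starting from $U=0$, as long as $U^\perp\ne H_1^\perp$ one can make $U^\perp$
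smaller by adjoining one element to $U$. Thus (b) implies (a).

Assume that (a) holds. After completion we may write $R=P/J$ as in
Lemma~\ref{change}. Choose $f_1,\dots,f_c$ in $J$ whose classes span $U$. The
ideal $\fn J$ has height $c$, so by prime avoidance we can alter
$f_1,\dots,f_c$ successively by elements of $\fn J$ to make them a regular
sequence. The ring $Q=P/(f_1,\dots,f_c)$ is then Gorenstein. Applying
Lemma~\ref{change} twice, and then Theorem~\ref{relative}, we get
\[
\mu^{d+1}=\rank_kH_1^\perp=\rank_kU^\perp=\beta_1^Q(\omega)
>\beta_0^Q(\omega)=\mu^d\,.\qedhere
\]
\end{proof}

\begin{remark}
If (a) holds with $\rank_kU\le c-2$, then Krull's Principal Ideal Theorem
suffices for the conclusion, and for $\rank_kU=c-1$ Lemma~\ref{depth} does
after reduction to dimension zero. Theorem~\ref{square} is what makes it
possible to reach $\rank_kU=c$.
\end{remark}

The ring $Q$ need not be a complete intersection. Every artinian local ring
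has the form $Q/(0:\fa)$ for some ideal $\fa$ of an artinian Gorenstein local
ring $Q$, and here is a criterion in these terms.

\begin{proposition}\label{annihilators}
Let $(Q,\fn)$ be an artinian Gorenstein local ring, and let $\fa$ be an ideal
minimally generated by $x_1,\dots,x_r$ with $r\ge2$.

If $(x_iQ:\fn)\subseteq\fa$ holds for $i=1,\dots,r$, then the ring
$R=Q/(0:\fa)$ satisfies $\mu^1>\mu^0$.
\end{proposition}

\begin{proof}
Set $J=(0:\fa)$. One has $\omega\cong(0:J)=\fa$. Let $\Omega$ be the kernel of
the map $Q^r\to\fa$ that sends the basis element $e_i$ to $x_i$. Taking
annihilators turns the hypothesis into $J\subseteq\fn(0:x_i)$. As
$(0:x_i)e_i$ lies in $\Omega$, we get $JQ^r\subseteq\fn\Omega$. This gives
$\beta_1^R(\fa)=\beta_1^Q(\fa)$, and Corollary~\ref{ideals}(1) shows that this
number is greater than $r$.
\end{proof}

We end by recording what is left of the Question. When $R$ is artinian and not
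Gorenstein, Theorem~\ref{square} applied to $Q=R$ and $M=\omega$ only yields
$\ell(R)>\ell(\ft(A))$, and that is not a contradiction. Passing to a
Gorenstein ring $Q$ enlarges the trace ideal to length $\ell(R)$, at the price
of possibly adding relations. A counterexample would therefore have to acquire
new relations over \emph{every} Gorenstein local ring that maps onto it. In
particular, its pairing $H_1\times H_{c-1}\to H_c$ could not be detected by
$c$ classes. We do not know whether such a counterexample exists.

\end{document}
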